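# Shapes first, permissions last: a short proof of permissive nominal unification and its translation to patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the main results of Dowek, Gabbay and Mulligan on permissive nominal terms. Unification is decidable and has principal solutions. It contains ordinary nominal unification, and it translates soundly and completely into higher-order pattern unification. Our algorithm first eliminates unknowns as in first-order unification, ignoring freshness and permissions and recording no constraints. It then reads off all permission sets in one comparison. Two of the original statements are false as printed. We give counterexamples and prove corrected forms.

## 1. Statements and previous work

### Terms and unification

We use the definitions of [1]. The atoms form two disjoint countably infinite sets $\mathbb A^<$ and $\mathbb A^>$. A *permission set* is a set of atoms that differs finitely from $\mathbb A^<$; it is stored as that finite difference. Each unknown $X$ has a permission set $S_X$, and each permission set has countably infinitely many unknowns. Permutations $\pi$ move finitely many atoms, and $(a\ a)$ denotes the identity. Terms are
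$$r::=a\mid \pi\cdot X\mid f(r_1,\dots,r_n)\mid [a]r .$$
We write $X$ for $\mathrm{id}\cdot X$. A permutation acts by renaming all atoms, including those in abstractions $[a]$, with $\pi\cdot(\pi'\cdot X)=(\pi\circ\pi')\cdot X$. The free atoms are
$$fa(a)=\{a\},\quad fa(\pi\cdot X)=\pi(S_X),\quad fa(f(\vec r))=\bigcup_i fa(r_i),\quad fa([a]r)=fa(r)\setminus\{a\}.$$
The relation $\approx$ of α-equivalence is defined inductively:

- $a\approx a$;
- $\pi\cdot X\approx\pi'\cdot X$ if $\pi$ and $\pi'$ agree on $S_X$;
- $f(r_1,\dots,r_n)\approx f(s_1,\dots,s_n)$ if $r_i\approx s_i$ for all $i$;
- $[a]r\approx[b]s$ if $b\notin fa([a]r)$ and $(b\ a)\cdot r\approx s$, where $a=b$ is allowed.

An *assignment* $\mu$ is any map from unknowns to terms. The term $r\mu$ results from replacing each $\pi\cdot X$ by $\pi\cdot\mu(X)$, allowing capture. We compose assignments from left to right. The identities $(\pi\cdot r)\mu=\pi\cdot(r\mu)$ and $(r\mu)\nu=r(\mu\nu)$ hold at leaves, hence for all terms. We write $\mu\approx\nu$ if $X\mu\approx X\nu$ for every unknown $X$.

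A *substitution* is an assignment $\theta$ with $fa(X\theta)\subseteq S_X$ for all $X$. A *problem* $P$ is a finite collection of equations $r\doteq s$, and $V$ always denotes its set of unknowns. A *solution* is a substitution $\theta$ with $r\theta\approx s\theta$ for every equation. A solution $\theta_0$ is *principal* if every solution $\theta$ satisfies $\theta\approx\theta_0\theta'$ for some substitution $\theta'$.

**Theorem A.** *The algorithm of Section 3 terminates on every problem. It returns a principal solution if there is a solution, and fails otherwise.*

### Translation to patterns

We use untyped λ-terms built from atoms, unknowns and constants $f$, in which only atoms are bound. On λ-terms, $fa$ gives the atoms that occur free, substitution avoids capture, $\approx$ is α-equivalence, and $=_\beta$ is αβ-equivalence. Equations are solved modulo $=_\beta$.

Let $D$ and $E$ be finite lists of distinct atoms. Let $D_X=[d_1,\dots,d_k]$ be the sublist of $D$ lying in $S_X$. Define
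$$a^D=a,\quad (\pi\cdot X)^D=X\,\pi(d_1)\cdots\pi(d_k),\quad f(\vec r)^D=f\,r_1^D\cdots r_n^D,\quad ([a]r)^D=\lambda a.r^D,$$
$$P^D=\{\lambda D.r^D\doteq\lambda D.s^D : (r\doteq s)\in P\},\qquad \theta_D^E(X)=\lambda D_X.(X\theta)^E .$$
An atom $a$ is *capturable* in $r$, written $a\in capt(r)$, if $r$ has a leaf $\pi\cdot X$ such that $a\in S_X$ and either $\pi(a)\ne a$ or the leaf lies below some $[a]$. For a problem, $capt(P)$ is the union over its terms.

Given an arity function $\phi$ on unknowns, the *patterns* are
$$q::=a\mid Y\,b_1\cdots b_{\phi(Y)}\mid f\,q_1\cdots q_n\mid\lambda a.q\qquad(b_i\text{ distinct atoms}).$$
A λ-substitution $\sigma$ is *$D$-consistent* if, for some $\phi$, each $X\sigma$ with $X\in V$ is a pattern beginning with at least $|D_X|$ abstractions. We say that $\sigma$ *comes from $P$* if there are a solution $\theta$ of $P$, a list $E$ and a bijection $\rho$ of the unknowns such that $X\sigma\rho\approx\theta^E_D(X)$ for all $X\in V$. We write $\pi\cdot\sigma$ for $X\mapsto\pi\cdot(X\sigma)$.

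**Theorem B.**

1. *(Soundness and injectivity.) If $r\approx s$ then $r^D\approx s^D$. The converse holds if $capt(r)\cup capt(s)\subseteq D$.*
2. *(Minimality.) If $capt(r)\not\subseteq D$, then $r^D\approx s^D$ for some $s\not\approx r$.*
3. *(Compositionality.) If $capt(r)\subseteq D$, then $r^D\theta^E_D=_\beta(r\theta)^E$ for every substitution $\theta$.*

*For the remaining parts, assume $capt(P)\subseteq D$.*

4. *(Soundness and weak completeness.) Let $\theta$ be a substitution, let $D\subseteq E$, and let $capt(X\theta)\subseteq E$ for all $X\in V$. Then $\theta$ solves $P$ if and only if $\theta_D^E$ solves $P^D$.*
5. *(Strong completeness.) A $D$-consistent solution $\sigma$ of $P^D$ comes from $P$ if and only if $fa(X\sigma)\subseteq S_X\setminus D$ for all $X\in V$.*
6. *(Strong completeness up to permutation.) Let $\sigma$ be a $D$-consistent solution of $P^D$, and let $K$ be the set of atoms free in $P^D$. There is a $\pi$ fixing $K$ pointwise such that $\pi\cdot\sigma$ comes from $P$ if and only if $fa(X\sigma)\cap K\subseteq S_X$ for all $X\in V$.*

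If $D$ contains every atom mentioned in $P$, including those moved by its permutations, then $K=\varnothing$ and the condition in part 6 always holds.

### Relation to the printed statements

Parts 1–4 of Theorem B are Theorems 8.6, 8.12, 8.14, 9.3 and 9.16 of [1]. The embedding of ordinary nominal unification is proved in Section 5. The other two main statements need repair.

*Theorem A replaces [1, Theorem 6.25],* which makes the same claim for a different algorithm. That algorithm is incomplete. Take $(a\ b)\cdot X\doteq X$ with distinct $a,b\in S_X$. Its deletion rule needs identical permutations, rules I1 and I2 fail the occurs check, and I3 does not apply because both sides have the same free atoms. So it reports failure, although $X:=c$ is a solution for every $c\in S_X\setminus\{a,b\}$.

*Parts 5 and 6 replace [1, Theorem 9.30].* That theorem says that $\sigma$ comes from $P$ whenever the sets $fa(X\sigma)$ avoid $D$, and that some $\pi\cdot\sigma$ always comes from $P$. Take $P=\{X\doteq b\}$ with $b\notin S_X$, and let $D$ be empty. Then $X:=b$ solves $P^D$, but $P$ has no solution, so both claims fail. The conditions in parts 5 and 6 are necessary as well as sufficient.

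### Previous proofs

Urban, Pitts and Gabbay [2] proved that ordinary nominal unification is decidable and has most general solutions. Their algorithm transforms equations, generating freshness constraints that a second rule system solves. The simplest versions I know are those of Kumar and Norrish [3], Urban [4] and the 2026 formalisation [5]. They simplify the treatment of α-equivalence and keep the constraints. Gabbay [6] gives a later rule-based treatment of the permissive case.

The proof in [1] interleaves unification with a separate solver for "support inclusions" and takes more than 25 numbered results. Pattern unification [7], including its categorical presentations [8, 9], similarly prunes the arguments of unknowns during elimination.

The translation is due to Levy and Villaret [10] for ordinary nominal terms. Its refinement to capturable atoms is due to [1], where it takes another 25 or so results.

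### What is new

The contribution is the proof, together with the corrections above.

- **No constraints are generated, and nothing is pruned during elimination.** Every side condition can be dropped, because it can be recovered at the end from the instantiated original problem.
- **Elimination needs only one implication.** We show that every solution factors through each step. No step has to preserve the solution set, or even respect permissions. The termination measure is just the number of unknowns.
- **One lemma on α-equivalence serves both theorems.** It identifies α-classes with labelled trees. The translation then just deletes labels, which removes the need for the lemmas on capturable and uncapturable atoms in [1].

The elimination loop is modelled on Robinson's [11]. Representing bound names by pointers goes back to Bourbaki and de Bruijn [12]. Separating first-order structure from names also appears in [13, 14]. I make no efficiency claim: like Robinson's, our algorithm can take exponential time.

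The proof of Theorem A uses no outside result. Theorem B uses only textbook λ-calculus [12, 15]: α-equivalence is equality of nameless trees, and β-reduction is Church–Rosser. In particular, β-equal normal forms are α-equivalent, and $\lambda a.g=_\beta\lambda a.h$ if and only if $g=_\beta h$.

## 2. Diagrams

The *shape* of a term is its syntax tree with all atoms and permutations forgotten. Thus $a$ becomes $\bullet$, the leaf $\pi\cdot X$ becomes $X$, and $[a]$ becomes $[\,]$. The arity of a node $f$ counts as part of its symbol.

For a leaf $p$ of $r$ and an atom $a$, let $e_p(a)$ be a pointer to the nearest node $[a]$ above $p$. If there is no such node, let $e_p(a)=a$. The map $e_p$ is injective.

The *diagram* $\overline r$ is the shape of $r$ with *slots* at its leaves, each holding a *value*:

- An atom leaf $a$ at $p$ has one slot, with value $e_p(a)$.
- A leaf $\pi\cdot X$ at $p$ has an *$a$-slot* for each $a\in S_X$, with value $u(a)=e_p(\pi(a))$. We write this leaf as $X\langle u\rangle$.

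Two pointers are equal if they point to the same position. When a subtree is moved or copied, its internal pointers go with it. The definition gives four facts.

**(D1)** *The diagram of $\pi\cdot r$ results from $\overline r$ by applying $\pi$ to the values that are atoms. The diagram of $[a]r$ results by adding a root and replacing the value $a$ by a pointer to that root.*

Indeed, $\pi$ renames binders and occurrences alike, and a new root $[a]$ binds $a$ exactly where nothing bound it before.

**(D2)** *The set $fa(r)$ consists of the atoms that occur as values in $\overline r$.*

This holds at leaves and passes through the constructors, using (D1) for abstractions.

**(D3)** *For a substitution $\theta$, the diagram of $r\theta$ results from $\overline r$ by replacing each leaf $X\langle u\rangle$ with a copy of $\overline{X\theta}$ in which each atom value $a$ becomes $u(a)$.*

Such an $a$ lies in $S_X$ by (D2). By (D1), the permutation at the leaf turns it into $\pi(a)$, and the abstractions above the leaf turn that into $e_p(\pi(a))$.

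**(D4)** *We have $a\in capt(r)$ if and only if some $a$-slot of $\overline r$ has a value other than $a$.*

Indeed, $e_p(\pi(a))=a$ exactly when $\pi(a)=a$ and no $[a]$ lies above $p$.

**Lemma.** *$r\approx s$ if and only if $\overline r=\overline s$.*

*Proof.* Use induction on the number of nodes. Either condition forces the two shapes to have the same root symbol. For atoms and unknowns, the rule for $\approx$ says precisely that the diagrams are equal. For $f$ it says so by the induction hypothesis.

Consider $[a]r$ and $[b]s$. Either condition implies $b\notin fa([a]r)$, the second by (D2), so assume this. By (D1), $[a]r$ then has the same diagram as $[b]((b\ a)\cdot r)$. This equals the diagram of $[b]s$ exactly when $(b\ a)\cdot r$ and $s$ have equal diagrams, because we can delete the root and turn the pointers to it back into $b$. By induction, this means $(b\ a)\cdot r\approx s$. ∎

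Hence $\approx$ is an equivalence relation. It preserves shapes and free atoms, and it is preserved by permutations. Moreover, if $\theta$ is a substitution and $\nu\approx\theta$, then $\nu$ is a substitution by (D2), and $r\nu\approx r\theta$ for all $r$ by (D3).

## 3. Proof of Theorem A

### The algorithm

**Step 1: make the shapes equal.** Start with the identity assignment $\mu$. While some equation of $P\mu$ has sides of different shapes, do the following.

Descend into that equation for as long as the two shapes have the same root symbol:

- from $f(\vec r)\doteq f(\vec s)$, pass to some $r_i\doteq s_i$ whose sides have different shapes;
- from $[a]r\doteq[b]s$, pass to $(b\ a)\cdot r\doteq s$.

If the equation reached is $\pi\cdot X\doteq t$ or $t\doteq\pi\cdot X$, with $X$ not occurring in $t$, replace $\mu$ by $\mu\chi$, where $\chi=[X:=\pi^{-1}\cdot t]$. Otherwise fail.

**Step 2: read off the permissions.** For each equation $r\doteq s$ of $P$, the terms $r\mu$ and $s\mu$ now have the same shape, so their slots correspond. Call the following slots *bad*:

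- a slot of such an $\overline{r\mu}$ whose value differs from the corresponding value in $\overline{s\mu}$;
- a slot of $\overline{X\mu}$, for $X\in V$, whose value is an atom outside $S_X$.

If the slot of an atom leaf is bad, fail. Otherwise put, for every unknown $Y$,
$$T_Y=S_Y\setminus\{a:\text{the }a\text{-slot of some }Y\text{-leaf is bad}\}.$$
Choose an injection $\rho:Y\mapsto Y'$ on the unknowns with $S_{Y'}=T_Y$, and return $\mu\rho$.

### Termination and effectiveness

Each round of Step 1 removes an unknown from $P\mu$ and introduces none, so there are at most $|V|$ rounds. The assignment $\mu$ is the identity outside $V$, and it maps $V$ to terms with unknowns in $V$.

By (D4), an $a$-slot of a $Y$-leaf can be bad only if $a$ is capturable in one of the terms inspected, or if $a\in S_Y\setminus S_X$ for some $X\in V$. These atoms form an explicit finite set. So each $T_Y$ is a computable permission set, and $T_Y=S_Y$ for $Y\notin V$.

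To obtain $\rho$, list the unknowns with permission set $S$ as $Z^S_0,Z^S_1,\dots$, and let $V=\{Y_0,\dots,Y_{n-1}\}$. Send $Y_i$ to $Z_i^{T_{Y_i}}$, and send every other $Z^S_j$ to $Z^S_{j+n}$.

### Step 1 loses no solution

Let $\theta$ solve $P$. We show that Step 1 does not fail and that it maintains
$$\mu\theta\approx\theta. \tag{1}$$

This holds initially. If it holds at the start of a round, then $\theta$ solves $P\mu$. By the rules for $\approx$, it also solves each equation in the descent.

The root symbols of the last equation differ, so one side must be some $\pi\cdot X$. Call the other side $t$. The root of $t$ is not $X$. Nor does $X$ occur below that root, since $t\theta$ would then have more nodes than $X\theta$. So the round does not fail.

Finally, $X\theta\approx(\pi^{-1}\cdot t)\theta$, which says that $\chi\theta\approx\theta$. Hence $\mu\chi\theta\approx\mu\theta\approx\theta$.

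### Step 2 is exact

We claim that, for every substitution $\eta$,
$$\mu\eta\text{ is a solution of }P\iff\text{no atom leaf is bad, and }fa(Y\eta)\subseteq T_Y\text{ for all }Y. \tag{2}$$

By the Lemma and (D2), the left side says two things. The diagrams of $r\mu\eta$ and $s\mu\eta$ agree for each equation of $P$. And for $X\in V$, the diagram of $X\mu\eta$ has no atom value outside $S_X$.

By (D3), applying $\eta$ keeps the atom leaves. At a leaf $Y\langle u\rangle$, it copies $u(a)$ into every slot where $\overline{Y\eta}$ has the value $a$. Such a slot exists exactly when $a\in fa(Y\eta)$. All other new values are pointers within the copy of $\overline{Y\eta}$. They are not atoms, and they agree on the two sides of an equation.

So a violation occurs exactly when an atom leaf is bad, or when a $Y$-leaf has a bad $a$-slot with $a\in fa(Y\eta)$. This proves (2).

### Conclusion

If the algorithm returns $\mu\rho$, then $\mu\rho$ is a solution, by (2) with $\eta=\rho$.

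Conversely, let $\theta$ be any solution. Step 1 succeeds, and $\mu\theta$ is a solution by (1). By (2), Step 2 succeeds and $fa(Y\theta)\subseteq T_Y$ for all $Y$. So we get a substitution $\theta'$ by setting $\theta'(Y')=Y\theta$ and taking the identity outside the image of $\rho$. Then
$$\mu\rho\theta'=\mu\theta\approx\theta .$$
Thus $\mu\rho$ is principal. ∎

As in [1], substitutions may move infinitely many unknowns, and principality is tested on all unknowns. Restricting $\mu\rho$ to $V$ gives a finite solution that is principal on $V$.

**Example.** Take $[a]X\doteq[b]Y$ with $S_X=S_Y=S$ and distinct $a,b\in S$. Step 1 sets $X:=(b\ a)\cdot Y$. Step 2 compares $[a]((b\ a)\cdot Y)$ with $[b]Y$. Both $b$-slots point to the root, while the $a$-slots hold $b$ and $a$. So $T_Y=S\setminus\{a\}$, and the answer on $V$ is $X:=(b\ a)\cdot Y'$, $Y:=Y'$.

## 4. Proof of Theorem B

The λ-abstractions of $r^D$ are the abstractions of $r$. At a leaf $X\langle u\rangle$, the argument $\pi(d)$ of $X$ refers to the binder or free atom $u(d)$. Writing applications in curried form loses no information. So we may identify

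> *the nameless tree of $r^D$* with *the diagram $\overline r$ with its $a$-slots deleted for all $a\notin D$.*

In particular, translation creates no free atoms. Hence every substitution $\theta$ satisfies
$$fa(\theta^E_D(X))\subseteq S_X\setminus D. \tag{3}$$

**Part 1.** Equal diagrams stay equal when slots are deleted. If $D$ contains the capturable atoms of both terms, every deleted $a$-slot has value $a$ by (D4), so deletion hides no difference. Now apply the Lemma.

**Part 2.** Since $capt(r)\neq\varnothing$, the term $r$ has a leaf $\pi\cdot X$. Choose distinct $b,c\in S_X\setminus D$, and form $s$ by changing this leaf to $(\pi\circ(b\ c))\cdot X$. This exchanges the values of its $b$-slot and $c$-slot. These values are distinct, so $s\not\approx r$. Both slots are deleted, so $s^D\approx r^D$.

**Part 3.** At a leaf $X\langle u\rangle$ of $r$, the term $r^D\theta^E_D$ has $\lambda D_X.(X\theta)^E$ applied to the variables $u(d)$, for $d\in D_X$. Contracting these redexes gives a copy of $(X\theta)^E$ in which each free $d\in D_X$ has become $u(d)$.

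Any other free atom $a$ of $(X\theta)^E$ stays free, since substitution avoids capture. It lies in $S_X\setminus D$, so $a=u(a)$ by (D4). Thus every free atom $a$ has become $u(a)$. By (D3), the result is $(r\theta)^E$.

**Part 4.** Let $r$ be a term of $P$, and let $a\notin E$. By (D4), all $a$-slots of $\overline r$ and of the $\overline{X\theta}$ with $X\in V$ have value $a$. By (D3), so do all $a$-slots of $\overline{r\theta}$. Hence $capt(P\theta)\subseteq E$.

For each equation $r\doteq s$ of $P$ we now have
$$
\begin{aligned}
r\theta\approx s\theta
&\iff (r\theta)^E=_\beta(s\theta)^E\\
&\iff r^D\theta_D^E=_\beta s^D\theta_D^E\\
&\iff(\lambda D.r^D)\theta_D^E=_\beta(\lambda D.s^D)\theta_D^E .
\end{aligned}
$$
The first step is part 1, since translations are β-normal. The second is part 3. The third holds because, by (3), $\theta_D^E$ passes under $\lambda D$ without capture.

**Part 5.** The condition is necessary by (3). Suppose it holds. For $X\in V$, no atom of $D$ is free in $X\sigma$. We can therefore rename its leading binders and write
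$$X\sigma\approx\lambda D_X.q_X,\qquad q_X\text{ a pattern},\qquad fa(q_X)\subseteq S_X .$$
Let $E$ list the atoms of $D$ and all atoms, free or bound, of the $q_X$. Put
$$C=\Big(\mathbb A^<\cap\bigcap_{X\in V}S_X\Big)\setminus E .$$
Each unknown $Y$ of the $q_X$ has distinct arguments, so $\phi(Y)\le|E|$. For these $Y$, choose distinct unknowns $Y'$ such that $S_{Y'}$ consists of $C$ and the first $\phi(Y)$ atoms of $E$. Extend the finite injection $Y\mapsto Y'$ to a bijection $\rho$ of the unknowns.

For $X\in V$, define $X\theta$ by reading $q_X$ as a nominal term. Keep atoms, read $\lambda a$ as $[a]$, and uncurry each $f$. Read $Y\,b_1\cdots b_k$ as $\pi\cdot Y'$, where $\pi$ is any permutation of the atoms of $E$ that sends the first $k$ of them to $b_1,\dots,b_k$. Let $\theta$ be the identity outside $V$.

By construction, $(X\theta)^E=q_X\rho$. Only atoms of $E$ are moved or abstracted, so $capt(X\theta)\subseteq E$. The slots deleted by this translation are $c$-slots with $c\in C$, and each has value $c$. By (D2),
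$$fa(X\theta)\subseteq fa(q_X)\cup C\subseteq S_X,$$
so $\theta$ is a substitution. On $V$, its translation $\theta_D^E$ agrees up to $\approx$ with $\sigma\rho$, which solves $P^D$. By part 4, $\theta$ solves $P$.

**Part 6.** If $\pi\cdot\sigma$ comes from $P$, then $\pi(fa(X\sigma))\subseteq S_X$ by (3). When $\pi$ fixes $K$ pointwise, this gives the condition.

Conversely, assume the condition. Choose $\pi$ that fixes $K$ pointwise and sends the finite set $\bigcup_{X\in V}fa(X\sigma)\setminus K$ into the infinite set $\bigcap_{X\in V}S_X\setminus(D\cup K)$. Since $\pi$ fixes $P^D$ up to $\approx$, the substitution $\pi\cdot\sigma$ is again a $D$-consistent solution. Since $K\cap D=\varnothing$, it satisfies the condition of part 5. ∎

## 5. Ordinary nominal unification

We finish with the embedding of [1, Theorems 4.9 and 4.16]. Ordinary nominal terms have the same grammar, with atoms taken from $\mathbb A^<$ and with no permission sets. Fix a finite set $\Delta$ of assumptions $a\#X$. Regard each nominal unknown as a permissive one, with
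$$S_X=\mathbb A^<\setminus\{a:a\#X\in\Delta\}.$$

The judgement $\Delta\vdash a\#r$ is defined by four clauses:

- $a\#b$ if $a\ne b$;
- $a\#\pi\cdot X$ if $\pi^{-1}(a)\#X\in\Delta$;
- $a\#f(\vec r)$ if $a\#r_i$ for all $i$;
- $a\#[b]r$ if $a=b$ or $a\#r$.

These are exactly the clauses for $a\notin fa(r)$.

The judgement $\Delta\vdash r=s$ has the rules of $\approx$ with two side conditions rephrased. The abstraction rule uses $\#$. The rule for unknowns requires $a\#X\in\Delta$ whenever $\pi(a)\neq\pi'(a)$, which says that $\pi$ and $\pi'$ agree on $S_X$. Hence $\Delta\vdash r=s$ if and only if $r\approx s$.

A nominal problem consists of equations and constraints $a\#r$. A pair $(\Delta,\mu)$ solves it if $\Delta$ derives all their $\mu$-instances. The translation keeps the equations and replaces each $a\#r$ by $(b\ a)\cdot r\doteq r$, with $b\in\mathbb A^>$.

For any nominal term $t$ we have $b\notin fa(t)$. So the Lemma, (D1) and (D2) give
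$$(b\ a)\cdot t\approx t\iff a\notin fa(t).$$
Taking $t=r\mu$ proves the embedding theorem: *$(\Delta,\mu)$ solves a nominal problem if and only if $\mu$ makes every translated equation hold.* The assignment $\mu$ respects the permission sets exactly when $\Delta\vdash a\#X\mu$ for all $a\#X\in\Delta$, a proviso left implicit in [1].
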